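\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\smallbreakheading}[1]{%
  \par\medskip\noindent\textit{#1}\par\smallskip
}

\begin{document}

\title{A Short Proof of the Embedding Theorem for Layer-Rainbow Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian showed by amalgamation and detachment that, for $n>m$, a
layer-rainbow cube of order $m$ embeds in one of order $n$ exactly when
$n\ge2m$.  We prove this in less than a page by building the larger cube from
a single set of $n$ permutations.  The only result we quote is K\"onig's
theorem on regular bipartite graphs, and even that can be replaced by an
explicit formula.  The proof does not depend on the dimension, so it also
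confirms Bahmanian's conjecture that the threshold is $2m$ for layer-rainbow
hypercubes, or equivalently for one-factorizations of complete $d$-partite
$d$-uniform hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{layer} of an $n\times n\times n$ array consists of the $n^2$ cells
that have a given value in a given coordinate.  The array is a
\emph{layer-rainbow cube} of order $n$ if it uses $n^2$ symbols and each of
them appears once in each of the $3n$ layers.  Such arrays go back to Kishen
\cite{Kishen}.  Reading cells as edges and symbols as colors identifies them
with the one-factorizations of the complete tripartite $3$-uniform hypergraph
$K^3_{n,n,n}$.  One cube \emph{embeds} in another if it is a subarray of the
other, up to renaming the symbols and the indices in each direction.

A Latin square of order $n$ can have a subsquare of order $m<n$ precisely when
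$n\ge2m$; see Evans \cite{Evans}.  Bahmanian proved that cubes obey the same
bound.

\begin{theorem}[{\cite[Theorem~1.1]{Bahmanian}}]\label{thm:cube}
Let $n>m\ge1$, and let $L$ be a layer-rainbow cube of order $m$.  Then $L$
embeds in a layer-rainbow cube of order $n$ if and only if $n\ge2m$.
\end{theorem}

The proof in \cite{Bahmanian}, which is the only one we have found in the
literature, has three stages.  It amalgamates $K^3_{n,n,n}$ to six vertices,
solves a system of integer constraints to color the eight resulting edge types,
and recovers the $3n$ vertices by an induction based on the laminar rounding
lemma of Nash-Williams.  The proof below needs none of these stages.  It also
gives the following theorem, which is conjectured in
\cite[Section~1]{Bahmanian} and whose case $d=3$ is Theorem~\ref{thm:cube}.
Hypercubes are defined in Section~\ref{s:prelim}.

\begin{theorem}\label{thm:hypercube}
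Let $d\ge2$ and $n>m\ge1$, and let $L$ be a $d$-dimensional layer-rainbow
hypercube of order $m$.  Then $L$ embeds in a $d$-dimensional layer-rainbow
hypercube of order $n$ if and only if $n\ge2m$.
\end{theorem}

For cubes, the idea is as follows.  Take $n$ permutations of an $n$-set, no two
of which agree at any point, and use ordered pairs of them as symbols: the
symbol $(f,g)$ goes in the cells $(x,f(x),g(x))$.  This gives a layer-rainbow
cube.  If $m$ of the permutations preserve a common $m$-set, then the cube has
a subcube of order $m$, which may be exchanged for $L$.

The closest earlier argument is in \cite{Bahmanian} itself.  In Latin square
notation our cube is $(U(x,y),U(x,z))$, and this array, together with the
exchange of a subcube, is used in \cite[Theorem~4.2]{Bahmanian} to embed
orthogonal pairs of cubes when $n\ge3m$.  There $U$ comes from a pair of
incomplete orthogonal Latin squares.  Our observation is that for a single cube
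any Latin square with a subsquare of order $m$ will do, so that this
construction covers the whole range $n\ge2m$, and does so in every dimension.
For cubes on $n$ symbols whose layers are Latin squares, Kemp and Lefevre
\cite[Lemma~2.4]{KempLefevre} likewise obtain a subcube from a subsquare, using
a different formula due to Donovan, Kemp, and Lefevre \cite{DKL}.
Lemma~\ref{lem:perms} below is the classical existence of Latin squares with
subsquares \cite{Evans}, and we include its proof, which is M.~Hall's argument
for completing a Latin rectangle \cite{Hall}.

\section{Preliminaries}\label{s:prelim}
Let $X$ be a set of size $n$, and let $d\ge2$.  The elements of $X^d$ are
called \emph{cells}.  For $1\le i\le d$ and $a\in X$, the \emph{layer} $x_i=a$
is the set of cells with $i$th coordinate $a$.  A $d$-dimensional
\emph{layer-rainbow hypercube} of order $n$ is a map $C$ from $X^d$ to a set of
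$n^{d-1}$ symbols that is bijective on every layer.  Since the indices in each
direction may be renamed separately, $L$ \emph{embeds} in $C$ when, after
relabeling, $L$ is the restriction of $C$ to $A^d$ for some $A\subseteq X$.

A set $F$ of permutations of $X$ is \emph{sharply transitive} if, for all
$x,y\in X$, exactly one $f\in F$ satisfies $f(x)=y$.  In that case $|F|=n$.  We
identify a permutation $f$ with the perfect matching $\{(x,f(x)):x\in X\}$ of
the complete bipartite graph $K_{n,n}$ on two copies of $X$.  Then $F$ is
sharply transitive exactly when its members partition the edges of $K_{n,n}$.

We quote one result, K\"onig's theorem \cite{Konig}: the edges of a finite
$r$-regular bipartite graph can be partitioned into $r$ perfect matchings.

\section{The embedding theorem}\label{s:proof}

\smallbreakheading{Choosing the permutations}

\begin{lemma}\label{lem:perms}
Let $A\subseteq X$, where $|A|=m\ge1$ and $|X|=n\ge2m$.  Then there is a
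sharply transitive set $F$ of permutations of $X$ with a subset $H$ of size $m$
whose members map $A$ onto $A$.
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation with two cycles, one on $A$ and one on
$X\setminus A$, and let $H=\{\pi^0,\pi^1,\dots,\pi^{m-1}\}$.  Both cycles have
length at least $m$, so these powers are $m$ edge-disjoint perfect matchings of
$K_{n,n}$.  The remaining edges form an $(n-m)$-regular bipartite graph.  We
partition it into perfect matchings by K\"onig's theorem and add them to $H$ to
obtain $F$.
\end{proof}

\smallbreakheading{Completion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:hypercube}]
Let $A^d$ be the set of cells of $L$, and let $X\supset A$ have size $n$.

\emph{Necessity.} Suppose that a layer-rainbow hypercube on $X^d$ extends $L$.
In a layer $x_i=a$ with $a\in A$, each symbol of $L$ has its only occurrence
inside $A^d$.  Hence a cell outside $A^d$ that holds a symbol of $L$ has no
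coordinate in $A$.  For $b\in X\setminus A$, the layer $x_1=b$ holds all
$m^{d-1}$ symbols of $L$, and only $(n-m)^{d-1}$ of its cells have no
coordinate in $A$.  Therefore $m\le n-m$.

\emph{Sufficiency.} Let $n\ge2m$, and take $F$ and $H$ from
Lemma~\ref{lem:perms}.  We use $F^{d-1}$ as the symbol set, and place the
symbol $(f_2,\dots,f_d)$ in the cells
\begin{equation}\label{eq:cells}
 \bigl(x,f_2(x),\dots,f_d(x)\bigr),\qquad x\in X.
\end{equation}
Every cell $(x_1,\dots,x_d)$ receives exactly one symbol, because
$f_i(x_1)=x_i$ holds for exactly one $f_i\in F$.  Every symbol appears exactly
once in every layer, because each coordinate in \eqref{eq:cells} runs once
through $X$ as $x$ does.  So we have a layer-rainbow hypercube of order $n$.

If $f_2,\dots,f_d\in H$, then each coordinate in \eqref{eq:cells} runs once
through $A$ as $x$ does.  Thus every layer of $A^d$ contains each of the
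$m^{d-1}$ symbols in $H^{d-1}$, and these fill its $m^{d-1}$ cells.  We rename
the symbols of $L$ as the elements of $H^{d-1}$ and overwrite $A^d$ with $L$.
Each layer of $X^d$ has the same symbols as before, so the new array is
layer-rainbow, and it extends $L$.
\end{proof}

\section{An explicit choice of permutations}\label{s:explicit}
The proof is now complete.  For readers who prefer a construction that quotes
no result at all, we add a direct proof of Lemma~\ref{lem:perms}.  It is an
instance of the standard method of bordered diagonally cyclic Latin squares,
for which see Wanless \cite{Wanless}.

\begin{proof}[Second proof of Lemma~\ref{lem:perms}]
We let $k=n-m\ge m$ and identify $X\setminus A$ with $\mathbb Z_k$.  On the
possibly empty set $I=\{0,1,\dots,k-m-1\}$, define $\theta:I\to\mathbb Z_k$ by
\[
 \theta(u)=
 \begin{cases}
 -u-1,&\text{if $k$ is even and $u\ge k/2$},\\
 -u,&\text{otherwise}.
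 \end{cases}
\]
Since $u\le k-2$ for $u\in I$, the map $\theta$ is injective.  The differences
$\theta(u)-u$ are also distinct modulo $k$.  For odd $k$ they equal $-2u$.  For
even $k$ they are distinct even residues when $u<k/2$, and distinct odd
residues when $u\ge k/2$.  Let $\delta_1,\dots,\delta_m$ be the $m$ residues
that are not among these differences.

For $1\le i\le m$, let $h_i$ act on $A$ as the $i$th power of a fixed
$m$-cycle, and on $\mathbb Z_k$ by adding $\delta_i$.  Extend $\theta$ to a
permutation $g$ of $X$ that maps $\mathbb Z_k\setminus I$ onto $A$ and maps $A$
onto $\mathbb Z_k\setminus\theta(I)$; all these sets have size $m$.  Let $\rho$
fix $A$ pointwise and add $1$ on $\mathbb Z_k$, and put
$g_t=\rho^tg\rho^{-t}$ for $t\in\mathbb Z_k$.  Given $x,y\in X$, one of the
$h_i$ or $g_t$ sends $x$ to $y$:
\begin{enumerate}
\item if $x,y\in A$, or if $x,y\in\mathbb Z_k$ and
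$y-x\in\{\delta_1,\dots,\delta_m\}$, then some $h_i$ does;
\item if $x,y\in\mathbb Z_k$ and $y-x=\theta(u)-u$, then $g_{x-u}$ does;
\item if $x\in A$ and $y\in\mathbb Z_k$, then $g_{y-g(x)}$ does;
\item if $x\in\mathbb Z_k$ and $y\in A$, then $g_{x-g^{-1}(y)}$ does.
\end{enumerate}
These $m+k=n$ perfect matchings cover the $n^2$ edges of $K_{n,n}$, and hence
partition them.  They form the required set $F$, with $H=\{h_1,\dots,h_m\}$.
\end{proof}

\end{document}
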